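\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Observation}
\newtheorem{example}[thm]{Example}

\title[A short proof for rough Fourier integral operators]
{A short proof of the $L^q-L^r$ estimates for rough Fourier integral operators, with applications to multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

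\begin{abstract}
We give a short, self-contained proof of the theorem of Rodr\'iguez-L\'opez and Staubach on the global $L^q-L^r$ boundedness of Fourier integral operators whose amplitudes are only $L^p$ in the spatial variable. A single pointwise inequality separates the amplitude from the phase. It treats all exponents at once, enlarges the range of admissible orders, and applies directly to multilinear operators. We also show by examples that an accompanying Lorentz space assertion, and the endpoint cases in dimension one, are false as originally stated.
\end{abstract}
\maketitle

\section{Introduction and description of the results}

An amplitude $a$ and a real phase function $\varphi$ determine the Fourier integral operator (FIO)
\begin{equation}\label{eq:FIO}
 T_af(x)=(2\pi)^{-n}\int_{\R^n}e^{i\varphi(x,\xi)}a(x,\xi)\widehat f(\xi)\dd\xi ,
\end{equation}
which for $\varphi(x,\xi)=\pr{x}{\xi}$ is a pseudodifferential operator ($\Psi$DO).

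For smooth amplitudes, the local $L^2$ theory goes back to G.~Eskin and L.~H\"ormander (see \cite{Hor}), and the sharp local $L^q$ estimates to A.~Seeger, C.~D.~Sogge and E.~M.~Stein \cite{SSS}. Global estimates for general H\"ormander classes can be found in the work of A.~J.~Castro, A.~Israelsson and W.~Staubach \cite{CIS}. Amplitudes that are merely bounded in $x$ were studied by C.~Kenig and W.~Staubach \cite{KS} for $\Psi$DOs, and by D.~Dos Santos Ferreira and W.~Staubach \cite{DS} for FIOs. The classes $L^pS^m_\varrho$, in which boundedness in $x$ is replaced by $L^p$ integrability, are due to N.~Michalowski, D.~Rule and W.~Staubach \cite{MRS}.

The main theorem of S.~Rodr\'iguez-L\'opez and W.~Staubach \cite[Theorems 4.4, 4.6 and 4.8]{RS} states that $T_a$ maps $L^q$ to $L^r$, $\frac1r=\frac1p+\frac1q$, when $a\in L^pS^m_\varrho$, the phase is strongly non-degenerate and of class $\Phi^2$, and $m$ lies below a threshold given by three different formulas. Their proof, the only one we know for the whole range, has four parts. Low frequencies are treated by Fourier series. The rough amplitude is then carried through the Seeger--Sogge--Stein decomposition, with a further splitting of each kernel. A separate $TT^*$ argument for rough amplitudes, with fractional orders of decay, covers $q=2\le p$. Finally these results are interpolated.

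Here we prove the theorem under the single condition
\begin{equation}\label{eq:mu}
 m<\mu(\varrho,p,q):=-\frac{n(1-\varrho)}{\min(2,p,q)}-(n-1)\Big|\frac1q-\frac12\Big| .
\end{equation}
This contains every $L^q-L^r$ range of that theorem, and is strictly wider when $n\ge2$, $p<\infty$ and $\min(p,q)<2$.

The idea is to remove the amplitude before any oscillatory integral is estimated. On a dyadic shell, $T_af$ is a superposition of the functions $S_j[f(\cdot+y)]$, where $S_j$ has the same phase and a fixed cut-off as amplitude. Translating $f$ does not change its norm. Consequently the amplitude accounts for the first term of \eqref{eq:mu}, whatever the phase is (Lemma \ref{lem:sep}). The second term comes from the norm of $S_j$, whose estimation involves neither $a$ nor $p$, $r$, $m$, $\varrho$. The proof occupies Section \ref{sec:tools} and Subsection \ref{sec:FIO}. It quotes no boundedness theorem for FIOs or $\Psi$DOs. Besides elementary inequalities, it uses the theorems of Hausdorff--Young and Riesz--Thorin, Hadamard's global inverse function theorem and, if $n=1$, M.~Riesz's theorem on the Hilbert transform.

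The ingredients have a history. Separating the variables of a symbol goes back to R.~Coifman and Y.~Meyer \cite{CM}, and translates of $f$ appear in the low frequency argument of \cite{RS}. For $\Psi$DOs, pointwise bounds by a symbol factor times a maximal function of $f$ are due to J.~Marschall \cite{Mar} and J.~Johnsen \cite{Joh}; see also \cite{KS,MRS}. Lemma \ref{lem:sep} is a variant of these in which the phase is put into the second factor. To bound $S_j$ we use H\"ormander's $TT^*$ argument, the subtraction of a linear phase as in \cite{DS}, and the cones of \cite{SSS}, over which we average continuously as H.~Smith \cite{Smith} and T.~Tao \cite{Tao} do. Our contribution is the reduction to $S_j$ and the resulting order \eqref{eq:mu}.

Two parts of the statements in \cite{RS} cannot be proved, because they are false. These are the cases $q=1,\infty$ in dimension one, and the Lorentz space supplement to \cite[Theorem 4.8]{RS}. Counterexamples are given in Subsection \ref{sec:examples}. In Section \ref{sec:multi} we extend the argument to multilinear operators.

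\section{Classes of rough amplitudes and non-degenerate phases}

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\widehat f(\xi)=\int e^{-i\pr{x}{\xi}}f(x)\dd x$. The following classes are those used in \cite{RS}.

\begin{definition}
Let $1\le p\le\infty$, $m\in\R$ and $0\le\varrho\le1$. The class $L^pS^m_\varrho$ consists of the functions $a(x,\xi)$ that are measurable in $x$, smooth in $\xi$ for almost every $x$, and satisfy
\[
 \norm{\partial_\xi^\alpha a(\cdot,\xi)}_{L^p}\le C_\alpha\langle\xi\rangle^{m-\varrho|\alpha|}
 \qquad\text{for all }\alpha\text{ and }\xi .
\]
\end{definition}

\begin{definition}
The class $\Phi^2$ consists of the real $\varphi\in C^\infty(\R^n\times(\R^n\setminus\{0\}))$ that are positively homogeneous of degree one in $\xi$ and satisfy
\begin{equation}\label{eq:Phi}
 |\partial_\xi^\alpha\partial_x^\beta\varphi(x,\xi)|\le C_{\alpha,\beta}|\xi|^{1-|\alpha|}
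 \qquad\text{whenever }|\alpha|+|\beta|\ge2 .
\end{equation}
Such a phase is \emph{strongly non-degenerate} (SND) if $\inf_{x,\,\xi\ne0}|\det\partial^2_{x\xi}\varphi(x,\xi)|>0$.
\end{definition}

\begin{example}
The phases $\pr{x}{\xi}$ and $\pr{x}{\xi}+|\xi|$, and the phase $x|\xi|$ when $n=1$, are SND phases in $\Phi^2$.
\end{example}

If $f$ is in the Schwartz class $\mathscr S$, then $\int|a(\cdot,\xi)\widehat f(\xi)|\dd\xi\in L^p$ by Minkowski's inequality. Hence \eqref{eq:FIO} converges absolutely for almost every $x$. Boundedness of $T_a$ means the corresponding estimate for all $f\in\mathscr S$. The constants implicit in $\lesssim$ and $\approx$ depend only on $n$, the exponents, the fixed cut-offs and the constants in the definitions above.

\section{Tools in estimating rough linear FIOs}\label{sec:tools}

Fix a smooth radial function $\chi\ge0$, supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_{k\in\Z}\chi(2^{-k}\xi)^2=1$ for $\xi\neq0$. Put $\chi_j(\xi)=\chi(2^{-j}\xi)$ for $j\ge1$. Let $\chi_0\ge0$ be the smooth function, supported in $\{|\xi|\le2\}$, for which $\sum_{j\ge0}\chi_j^2=1$. For $j\geq 0$, let $T_j$ be the operator \eqref{eq:FIO} with amplitude $a\chi_j^2$, and set
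\[
 S_jf(x)=(2\pi)^{-n}\int e^{i\varphi(x,\xi)}\chi_j(\xi)\widehat f(\xi)\dd\xi,\qquad f\in L^1\cap L^\infty .
\]
We denote by $\norm{S_j}_q$ the best constant in $\norm{S_jf}_{L^q}\le C\norm{f}_{L^q}$.

The first lemma is the only step of the proof in which $a$ is estimated.

\begin{lem}\label{lem:sep}
Let $1\le p,q\le\infty$, $\frac1r=\frac1p+\frac1q$ and $s=\min(2,p,q)$. Let $a\in L^pS^m_\varrho$, and let $\varphi$ be any real measurable function. Then
\[
 \norm{T_jf}_{L^r}\lesssim 2^{j\left(m+\frac{n(1-\varrho)}{s}\right)}\norm{S_j}_q\norm{f}_{L^q},
 \qquad j\ge0,\ f\in\mathscr S .
\]
\end{lem}

\begin{proof}
Put
\[
 P=(1-2^{2j\varrho}\Delta_\xi)^n,\qquad b=P(a\chi_j),\qquad
 G(x,y)=\frac{S_j[f(\cdot+y)](x)}{(1+2^{2j\varrho}|y|^2)^n}.
\]
Fix $x$. As a function of $y$, the numerator of $G$ is the inverse Fourier transform of $e^{i\varphi(x,\cdot)}\chi_j\widehat f$, and in particular it is bounded. So $G(x,\cdot)\in L^1\cap L^\infty$, and its Fourier transform $\widehat G(x,\cdot)$ satisfies
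\begin{equation}\label{eq:identity}
 e^{i\varphi(x,\xi)}\chi_j(\xi)\widehat f(\xi)=P\widehat G(x,\xi)
\end{equation}
in the sense of distributions in $\xi$. Testing \eqref{eq:identity} against $a(x,\cdot)\chi_j\in C_0^\infty$ gives
\[
 T_jf(x)=(2\pi)^{-n}\int b(x,\xi)\widehat G(x,\xi)\dd\xi .
\]
Since $1\le s\le2$, the H\"older and Hausdorff--Young inequalities yield
\begin{equation}\label{eq:pointwise}
 |T_jf(x)|\lesssim\norm{b(x,\cdot)}_{L^s}\norm{G(x,\cdot)}_{L^s}.
\end{equation}

The function $b$ vanishes for $|\xi|>2^{j+1}$. By Leibniz's rule and $\varrho\le1$, we have $\norm{b(\cdot,\xi)}_{L^p}\lesssim2^{jm}$. Since $s\le p$, Minkowski's inequality gives
\[
 \big\Vert\norm{b}_{L^s_\xi}\big\Vert_{L^p_x}\le\big\Vert\norm{b}_{L^p_x}\big\Vert_{L^s_\xi}\lesssim2^{j(m+n/s)} .
\]
Likewise, since $s\le q$ and translations preserve the $L^q$ norm,
\begin{equation}\label{eq:G}
 \big\Vert\norm{G}_{L^s_y}\big\Vert_{L^q_x}\le\big\Vert\norm{G}_{L^q_x}\big\Vert_{L^s_y}
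 \lesssim2^{-j\varrho n/s}\norm{S_j}_q\norm f_{L^q}.
\end{equation}
Now take the $L^r$ norm in \eqref{eq:pointwise} and apply H\"older's inequality, which is valid for $r<1$ as well.
\end{proof}

From now on $\varphi\in\Phi^2$ is SND, and we write $\tv_\xi(x)=\nabla_\xi\varphi(x,\xi)$. The Jacobian matrix of $x\mapsto\tv_\xi(x)$ has bounded entries, and its determinant is bounded away from zero. Its inverse is therefore uniformly bounded. Hadamard's theorem \cite[Theorem 1.22]{Sch} states that a $C^1$ map of $\R^n$ with this last property is a diffeomorphism onto $\R^n$. Thus $\tv_\xi^{-1}$ is Lipschitz and, uniformly in $\xi\ne0$,
\begin{equation}\label{eq:Hadamard}
 |\tv_\xi(x)-\tv_\xi(x')|\gtrsim|x-x'|,\qquad
 \norm{g\circ\tv_\xi}_{L^q}\lesssim\norm g_{L^q}\quad(1\le q\le\infty).
\end{equation}

The second lemma handles phases that are linear in $\xi$.

\begin{lem}\label{lem:linear}
Let $\theta\in\Sph$ and let $A$ be an invertible matrix. Let $h(x,\eta)$ be smooth and zero for $|\eta|>3$, with $|\partial_\eta^\alpha h|\le M$ for $|\alpha|\le n+1$. Then
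\[
 Uf(x)=(2\pi)^{-n}\int e^{i\pr{\tv_\theta(x)}{\xi}}h(x,A^{-1}\xi)\widehat f(\xi)\dd\xi
\]
satisfies $\norm{Uf}_{L^q}\lesssim M\norm f_{L^q}$ for $f\in L^1\cap L^\infty$ and $1\le q\le\infty$, uniformly in $\theta$ and $A$.
\end{lem}

\begin{proof}
Let $k(x,z)=(2\pi)^{-n}\int e^{-i\pr z\eta}h(x,\eta)\dd\eta$. Integration by parts gives $|k(x,z)|\lesssim M\langle z\rangle^{-n-1}$. Inserting the definition of $\widehat f$ and changing variables, we find
\[
 Uf(x)=\int k(x,z)\,f\big(\tv_\theta(x)+(A^{T})^{-1}z\big)\dd z .
\]
Apply Minkowski's inequality and \eqref{eq:Hadamard}.
\end{proof}

\section{Global $L^q-L^r$ estimates for rough linear Fourier integral and pseudodifferential operators}

\subsection{Estimates for FIOs}\label{sec:FIO}
It remains to bound $\norm{S_j}_q$. We begin with the low frequencies, where the phase is singular.

\begin{prop}\label{prop:low}
If $n\ge2$ and $1\le q\le\infty$, then $\norm{S_0}_q\lesssim1$.
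\end{prop}

\begin{proof}
Fix $\theta\in\Sph$ and put $\psi(x,\xi)=\varphi(x,\xi)-\pr{\tv_\theta(x)}{\xi}$. Then $\nabla_\xi\psi=\tv_{\xi/|\xi|}(x)-\tv_\theta(x)$. This is bounded by \eqref{eq:Phi}, because $\xi/|\xi|$ and $\theta$ are joined by an arc of $\Sph$ of length at most $\pi$. By Euler's identity and \eqref{eq:Phi}, $\psi$ and each of its $\xi$-derivatives are therefore bounded on $\R^n\times\supp\chi$. For $\xi\ne0$, homogeneity gives
\begin{gather*}
 e^{i\psi(x,\xi)}\chi_0(\xi)=\chi_0(\xi)+\sum_{k\le1}h_k(x,2^{-k}\xi),\\
 h_k(x,\eta)=\big(e^{i2^k\psi(x,\eta)}-1\big)\chi_0(2^k\eta)\chi(\eta)^2 .
\end{gather*}
Lemma \ref{lem:linear} applies to $\chi_0$ with $A=I$, and to $h_k$ with $A=2^kI$ and $M\lesssim2^k$. Hence $\norm{S_0}_q\lesssim1+\sum_{k\le1}2^k$.
\end{proof}

\begin{prop}\label{prop:high}
If $n\ge2$, $j\ge1$ and $1\le q\le\infty$, then $\norm{S_j}_q\lesssim2^{j(n-1)|\frac1q-\frac12|}$.
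\end{prop}

\begin{proof}
Let $\lambda=2^j$. By the Riesz--Thorin theorem it suffices to prove that $\norm{S_j}_2\lesssim1$, and that $\norm{S_j}_q\lesssim\lambda^{(n-1)/2}$ for $q=1,\infty$.

\emph{The case $q=2$.} For $x\ne x'$ the kernel of $S_jS_j^*$ is
\[
 K(x,x')=\frac{\lambda^n}{(2\pi)^n}\int e^{i\lambda|x-x'|\phi(\xi)}\chi(\xi)^2\dd\xi,
 \qquad \phi(\xi)=\frac{\varphi(x,\xi)-\varphi(x',\xi)}{|x-x'|}.
\]
On $\supp\chi$ we have $|\nabla\phi|\gtrsim1$ by \eqref{eq:Hadamard}. We also have $|\partial^\alpha\phi|\le C_\alpha$ there for $|\alpha|\ge1$, by \eqref{eq:Phi} and the mean value theorem. Both bounds are uniform in $x,x'$. Integrating by parts $n+1$ times with the vector field $\nabla\phi/|\nabla\phi|^2$, and combining the result with the trivial bound, we get
\[
 |K(x,x')|\lesssim\lambda^n(1+\lambda|x-x'|)^{-n-1}.
\]
Young's inequality now gives $\norm{S_j}_2\lesssim1$.

\emph{The cases $q=1,\infty$.} Fix a smooth $\beta\colon\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $\theta\in\Sph$, let $\gamma_\theta(\xi)=\beta(\lambda^{1/2}\tan\omega)$ if the angle $\omega$ between $\xi$ and $\theta$ is acute, and let $\gamma_\theta(\xi)=0$ otherwise. By rotation invariance, $c_\lambda=\int_{\Sph}\gamma_\theta(\xi)\dd\theta$ does not depend on $\xi\ne0$. The integrand equals $1$ on a cap of radius $\approx\lambda^{-1/2}$, so $c_\lambda\gtrsim\lambda^{-(n-1)/2}$. If $S_j^\theta$ denotes the FIO with amplitude $\chi_j\gamma_\theta$, then
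\[
 S_jf=c_\lambda^{-1}\int_{\Sph}S_j^\theta f\dd\theta .
\]
So it is enough to bound $S_j^\theta$ on $L^q$ uniformly in $j$ and $\theta$.

Write $\eta=u\theta+v$ with $v\perp\theta$, and put $\xi=A\eta=\lambda u\theta+\lambda^{1/2}v$. For $u>0$,
\begin{equation}\label{eq:cutoff}
 \chi_j(\xi)\gamma_\theta(\xi)=\chi(u\theta+\lambda^{-1/2}v)\,\beta(|v|/u),
\end{equation}
and the left side vanishes for $u\le0$. On its support $|v|\le u$, and hence $\frac13\le u\le2$ and $|\eta|\le3$. Next, expand $\varphi(x,\xi)=\lambda\varphi(x,u\theta+\lambda^{-1/2}v)$ by Taylor's formula at the point $u\theta$. By homogeneity and Euler's identity, the terms of order zero and one add up to $\pr{\tv_\theta(x)}{\xi}$. Thus
\[
 \varphi(x,\xi)-\pr{\tv_\theta(x)}{\xi}
 =\int_0^1(1-\tau)\big\langle\partial^2_\xi\varphi(x,u\theta+\tau\lambda^{-1/2}v)\,v,\,v\big\rangle\dd\tau=:R(x,\eta).
\]
The Hessian is evaluated at points of length at least $\frac13$, and $\lambda^{-1/2}\le1$. So by \eqref{eq:Phi}, every $\eta$-derivative of $R$ is bounded on the support of \eqref{eq:cutoff}, uniformly in $x$, $j$ and $\theta$. The same is true of \eqref{eq:cutoff} itself. Lemma \ref{lem:linear}, with $h$ equal to $e^{iR}$ times \eqref{eq:cutoff}, gives the required bound for $S_j^\theta$.
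\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $1\le p,q\le\infty$ and $\frac1r=\frac1p+\frac1q$. If $n=1$, assume that $1<q<\infty$. Let $\varphi\in\Phi^2$ be SND, and let $a\in L^pS^m_\varrho$ with $0\le\varrho\le1$ and $m<\mu(\varrho,p,q)$. Then $T_a$ is bounded from $L^q$ to $L^r$.
\end{thm}

\begin{proof}
We have
\begin{equation}\label{eq:Sj}
 \norm{S_j}_q\lesssim2^{j(n-1)|\frac1q-\frac12|},\qquad j\ge0 .
\end{equation}
For $n\ge2$ this is Propositions \ref{prop:low} and \ref{prop:high}. For $n=1$ we have $\varphi(x,\xi)=\tv_{\pm1}(x)\xi$ when $\pm\xi>0$. Hence $S_jf=\sum_\pm(\chi_j(D)\Pi_\pm f)\circ\tv_{\pm1}$, where $\Pi_\pm$ are the projections onto positive and negative frequencies. These are bounded on $L^q$ for $1<q<\infty$, so \eqref{eq:Sj} follows from \eqref{eq:Hadamard}.

By dominated convergence, $T_af=\sum_jT_jf$ almost everywhere. With $\nu=\min(1,r)$, Lemma \ref{lem:sep} and \eqref{eq:Sj} give
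\[
 \norm{T_af}_{L^r}^\nu\le\sum_{j\ge0}\norm{T_jf}_{L^r}^\nu
 \lesssim\sum_{j\ge0}2^{j\nu(m-\mu(\varrho,p,q))}\norm f_{L^q}^\nu\lesssim\norm f_{L^q}^\nu .\qedhere
\]
\end{proof}

\begin{remark}\label{obs:compare}
Let $s=\min(2,p,q)$. Each $L^q-L^r$ estimate in \cite[Theorems 4.4, 4.6 and 4.8]{RS} assumes $m<-\frac{n(1-\varrho)}s-(n-1)\kappa$, where $\kappa$ is one of
\[
\begin{array}{ll}
 \frac12\big(\frac1s+\frac1{\min(p,s')}\big)&\quad\text{for all }p,q,\\[4pt]
 \frac12-\frac1q&\quad\text{for }p,q\ge2,\\[4pt]
 \big(1-\frac2p\big)^{-1}\big(\frac1q-\frac12\big)&\quad\text{for }p>2,\ p'\le q\le2 .
\end{array}
\]
The first value is at least $\frac12(\frac1s+\frac1{s'})=\frac12$. So $\kappa\ge|\frac1q-\frac12|$ in all three cases, and Theorem \ref{thm:main} contains these estimates, apart from the false cases of Example \ref{ex:dim1}. It also contains the low frequency result \cite[Theorem 4.3]{RS}, with the same proviso, since an amplitude with compact support in $\xi$ has every order.
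\end{remark}

\subsection{Estimates for $\Psi$DOs}
If $\varphi=\pr x\xi$, then $S_j$ is convolution with a kernel whose $L^1$ norm is bounded in $j$. Summing the estimates of Lemma \ref{lem:sep}, we recover \cite[Theorem 4.10]{RS} in every dimension.

\begin{cor}
Let $1\le p,q\le\infty$, $\frac1r=\frac1p+\frac1q$ and $a\in L^pS^m_\varrho$ with $m<-\frac{n(1-\varrho)}{\min(2,p,q)}$. Then the $\Psi$DO with symbol $a$ is bounded from $L^q$ to $L^r$.
\end{cor}

\subsection{Limits of the estimates}\label{sec:examples}
The results of this subsection are not used elsewhere. The first shows that $\mu(1,p,q)$ cannot be increased when $q\le2$, even if the target is a Lorentz space.

\begin{prop}\label{prop:sharp}
Let $n\ge2$, $1\le p\le\infty$, $1\le q\le2$, $\frac1r=\frac1p+\frac1q$ and $m>-(n-1)(\frac1q-\frac12)$. For $\varphi=\pr x\xi+|\xi|$ there is an $a\in L^pS^m_1$ such that $T_a$ is not bounded from $L^q$ to $L^{r,\infty}$.
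\end{prop}

\begin{proof}
For $\delta<\frac1p$, the function $b(x)=\big||x|-1\big|^{-\delta}\mathbf 1_{\{|x|\le2\}}$ is in $L^p$. Let $a=b(x)(1-\chi_0(\xi)^2)|\xi|^m$ and $\widehat{f_\lambda}(\xi)=\chi(\xi/\lambda)$ with $\lambda$ large, so that $\norm{f_\lambda}_{L^q}\approx\lambda^{n-n/q}$. In polar coordinates,
\[
 T_af_\lambda(x)=\frac{b(x)\lambda^{m+n}}{(2\pi)^n}\int_0^\infty e^{i\lambda\tau}\sigma(\lambda\tau|x|)\,\tau^{m+n-1}\chi(\tau e_1)\dd\tau .
\]
Here, by \cite[Chapter VIII]{Stein}, there is a constant $c\neq0$ such that
\[
 \sigma(t)=\int_{\Sph}e^{it\theta_1}\dd\theta=c\,t^{-\frac{n-1}2}e^{-it}+\bar c\,t^{-\frac{n-1}2}e^{it}+O(t^{-\frac{n+1}2}),\qquad t\ge1 .
\]
Let $x$ lie in the shell $\frac1{4\lambda}\le|x|-1\le\frac1{2\lambda}$. Then $|\lambda\tau(1-|x|)|\le1$ on the support of the integrand. So the first term of $\sigma$ contributes to the integral a quantity of modulus $\gtrsim\lambda^{-(n-1)/2}$. The other two contribute $O(\lambda^{-(n+1)/2})$, the middle one after an integration by parts. Hence $|T_af_\lambda|\gtrsim\lambda^{\delta+m+(n+1)/2}$ on a set of measure $\approx\lambda^{-1}$, and
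\[
 \frac{\norm{T_af_\lambda}_{L^{r,\infty}}}{\norm{f_\lambda}_{L^q}}\gtrsim\lambda^{m+(n-1)(\frac1q-\frac12)+\delta-\frac1p}.
\]
The exponent is positive when $\delta$ is close to $\frac1p$.
\end{proof}

\begin{remark}
For $1<q<2\le p$, \cite[Theorem 4.8]{RS} also asserts boundedness from $L^q$ to $L^{r,q}$ for all larger orders up to, but not including,
\[
 \mathcal M(\varrho,p,q)=-\frac{n(1-\varrho)}q-\frac{n-1}{1+1/p}\Big(\frac1q-\frac12\Big).
\]
Since $L^r\subset L^{r,q}$, Theorem \ref{thm:main} proves this for $m<\mu(\varrho,p,q)$. That is the whole assertion if $p=\infty$ or $n=1$. If $p<\infty$ and $n\ge2$, then $\mathcal M>\mu$, and Proposition \ref{prop:sharp} shows that the assertion is false for $\varrho=1$ and every $m$ strictly between $\mu$ and $\mathcal M$. We do not decide the remaining cases with $\mu\le m<\mathcal M$, and we do not claim that $\mu$ is optimal when $\varrho<1$.
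\end{remark}

\begin{example}\label{ex:dim1}
For $n=1$ and $q\in\{1,\infty\}$ the theorem fails for every $p$ and $m$. Let $W$ be the FIO with phase $x|\xi|$ and amplitude $\chi_0$. Its kernel is $K(x,y)=k(x-y)+k(x+y)$, where
\[
 k(z)=\frac1{2\pi}\int_0^\infty e^{iz\xi}\chi_0(\xi)\dd\xi=\frac i{2\pi z}+O(z^{-2}),\qquad|z|\to\infty .
\]
For $b\in L^p$, the amplitude $b(x)\chi_0(\xi)$ of $bW$ belongs to every $L^pS^m_\varrho$.

For $q=1$, take $f\in\mathscr S$ with $\widehat f=1$ on $\supp\chi_0$, and $b(x)=x^{-1/p}(\log x)^{-1/r}\mathbf 1_{\{x>2\}}\in L^p$. Then $Wf=2k$, so $|bWf|^r\approx(x\log x)^{-1}$ for large $x$, and $bWf\notin L^r$.

For $q=\infty$, note that $\int|K(x,y)|\dd y\gtrsim\log x$ for large $x$. Thus $\norm{Wf}_{L^\infty}$ is unbounded as $f\in\mathscr S$ ranges over the unit ball of $L^\infty$. Apply the uniform boundedness principle to the operators $b\mapsto bWf$ on $L^p$. It gives a $b\in L^p$ for which $bW$ is unbounded from $L^\infty$ to $L^p$.
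\end{example}

\section{Applications to multilinear Fourier integral and pseudodifferential operators}\label{sec:multi}

We use the product type amplitudes of \cite{RS}.

\begin{definition}
Let $\vec m\in\R^N$ and $\vec\varrho\in[0,1]^N$. An amplitude $a(x,\xi_1,\dots,\xi_N)$, measurable in $x$ and smooth in the frequency variables, is in $L^p_\Pi S^{\vec m}_{\vec\varrho}(n,N)$ if, for all multi-indices $\alpha_1,\dots,\alpha_N$,
\[
 \norm{\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}a(\cdot,\xi_1,\dots,\xi_N)}_{L^p}
 \le C_{\alpha_1,\dots,\alpha_N}\prod_{l=1}^N\langle\xi_l\rangle^{m_l-\varrho_l|\alpha_l|}.
\]
\end{definition}

Given phases $\varphi_1,\dots,\varphi_N$, the associated operator is
\[
 T_a(f_1,\dots,f_N)(x)=\int_{\R^{Nn}}a(x,\xi_1,\dots,\xi_N)\prod_{l=1}^Ne^{i\varphi_l(x,\xi_l)}\widehat{f_l}(\xi_l)\dd\xi_1\cdots\mathrm d\xi_N .
\]

\begin{thm}\label{thm:multi}
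Let $1\le p,q_1,\dots,q_N\le\infty$ and $\frac1r=\frac1p+\sum_l\frac1{q_l}$. If $n=1$, assume that $1<q_l<\infty$ for all $l$. Let $\varphi_1,\dots,\varphi_N\in\Phi^2$ be SND, and let $a\in L^p_\Pi S^{\vec m}_{\vec\varrho}(n,N)$ with $m_l<\mu(\varrho_l,p,q_l)$ for all $l$. Then $T_a$ is bounded from $L^{q_1}\times\dots\times L^{q_N}$ to $L^r$.
\end{thm}

\begin{proof}
For $J=(j_1,\dots,j_N)$, let $T_J$ be the operator with amplitude $a\prod_l\chi_{j_l}(\xi_l)^2$. Define $P_l$ and $G_l$ as in Lemma \ref{lem:sep}, from $j_l$, $\varrho_l$, $\varphi_l$ and $f_l$, with $P_l$ acting in $\xi_l$. Put $s_l=\min(2,p,q_l)$ and $b=P_1\cdots P_N\big(a\prod_l\chi_{j_l}(\xi_l)\big)$. Using \eqref{eq:identity} in each variable, we get
\[
 T_J(f_1,\dots,f_N)(x)=\int b(x,\xi_1,\dots,\xi_N)\prod_l\widehat{G_l}(x,\xi_l)\dd\xi_1\cdots\mathrm d\xi_N .
\]
Let $B(x)$ be obtained from $b(x,\cdot)$ by taking the $L^{s_1}$ norm in $\xi_1$, then the $L^{s_2}$ norm in $\xi_2$, and so on. The H\"older and Hausdorff--Young inequalities, applied in this order of the variables, give
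\[
 |T_J(f_1,\dots,f_N)(x)|\lesssim B(x)\prod_l\norm{G_l(x,\cdot)}_{L^{s_l}} .
\]
By Leibniz's rule, $\norm{b(\cdot,\xi_1,\dots,\xi_N)}_{L^p}\lesssim\prod_l2^{j_lm_l}$. Since every $s_l\le p$, applying Minkowski's inequality $N$ times gives $\norm B_{L^p}\lesssim\prod_l2^{j_l(m_l+n/s_l)}$. Together with \eqref{eq:G}, \eqref{eq:Sj} and H\"older's inequality, this shows that
\[
 \norm{T_J(f_1,\dots,f_N)}_{L^r}\lesssim\prod_l2^{j_l(m_l-\mu(\varrho_l,p,q_l))}\norm{f_l}_{L^{q_l}} .
\]
Raise this to the power $\min(1,r)$ and sum over $J$.
\end{proof}

\begin{remark}
The function $\mu(\varrho,p,q)$ is non-decreasing in $p$, and independent of $p$ when $\varrho=1$. By Observation \ref{obs:compare}, Theorem \ref{thm:multi} therefore contains the Lebesgue space estimates for homogeneous phases in \cite[Theorems 5.7 and 5.12]{RS}, apart from the endpoints in dimension one. It does not need the condition $\max(q_1,q_2)\ge p'$ of the former, or the condition on the ratios of the $m_l$ in the latter.

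The phases enter the proof only through \eqref{eq:Sj}. So for multilinear $\Psi$DOs the conclusion holds in every dimension, for all $1\le q_l\le\infty$, as soon as $m_l<-n(1-\varrho_l)/\min(2,p,q_l)$ for all $l$.
\end{remark}

\end{document}
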